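\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sl}{\mathit{Slots}}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\Bl}{\mathit{Bl}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\eps}{\varepsilon}

\title{Parity Tree Automata with Sibling Constraints\\ Are Closed under Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity tree automata with constraints between siblings were defined in 2016 by
Carayol, L\"oding and Serre. They extend Rabin's automata on infinite trees
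with the tests of Bogaert and Tison, which compare the direct subtrees of a
node. Their languages form a Boolean algebra and emptiness is decidable, but
closure under projection has been known only for B\"uchi acceptance.

We prove that these automata are effectively closed under projection, for every
parity condition and every arity, and that each of their non-empty languages
contains a regular tree. We deduce that monadic second-order logic on the
infinite tree stays decidable when it is extended with equality tests between
sibling subtrees, provided that the tests follow the nesting of the
quantifiers. Negation and quantifier alternation are unrestricted. We also show
that the trees having infinitely many preimages under a projection form a
language of the same class.
\end{abstract}

\section*{Introduction}

Properties of the strategies of a reactive system are commonly written in
monadic second-order logic (MSO) and decided by a translation into automata on
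infinite trees~\cite{Rabin69}. The translation rests on closure properties:
Boolean operations account for the connectives, and projection accounts for the
existential quantifier. Finite automata, however, cannot compare two subtrees
of their input. They cannot say, for instance, that the behaviour of a strategy
after one input differs, now or later, from its behaviour after another one.

Bogaert and Tison~\cite{BT92} added such comparisons to automata on finite
trees, allowing a transition to test which sons of the current node carry equal
subtrees. Carayol, L\"oding and Serre~\cite{CLS16} carried this model over to
infinite binary trees with a parity condition. They showed that its languages
form a Boolean algebra and that their cardinality is computable.

Projection is more delicate. Erasing labels may identify two subtrees that a
transition requires to be different. An automaton for the image can guess the
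erased labels, but it cannot compare its own guesses. On finite trees it
suffices to count the preimages of each subtree, up to the arity. On infinite
trees this fails, because infinitely many disequalities, each of them easy to
satisfy, may together violate the acceptance condition. Landwehr and
L\"oding~\cite{LL20} proved closure under projection for B\"uchi acceptance.
The question for the whole class was left open (see also~\cite{Landwehr21}).

\bigskip
In this paper we answer it positively. The model is recalled in
Section~\ref{sec:automata}, for an arbitrary arity, and the closure theorem is
proved in Section~\ref{sec:projection}.

The proof shows that a bounded number of witnesses is enough to satisfy all the
disequalities. We rank the preimages of each subtree by their signatures, which
measure progress towards the parity condition, and we retain a fixed number of
the best ones. We then cut the tree into finite blocks, deep enough for the
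retained preimages to differ inside their block. At the frontier of a block,
the subtrees in use have to be replaced with retained ones, without losing a
disequality and without spoiling the progress made. This is a list colouring
problem on a sparse graph. Only boundedly many different lists occur in it,
whatever the size of the block, and this is why it can be solved. The outcome
is a certificate which a finite automaton can check.

Section~\ref{sec:applications} draws the consequences. Non-empty languages
contain regular trees. MSO with hierarchical sibling tests is decidable, and we
identify a fragment of it that defines exactly the languages of the automata.
Finally, the existence of infinitely many preimages can be tested by an
automaton.

\subsection*{Related Work}
The closest results are those of~\cite{LL20}. For B\"uchi acceptance, they
comprise closure under projection and the existence of regular trees, with an
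application to an extension of MSO with subtree comparisons. As B\"uchi tree
automata cannot be complemented, the general case is needed in order to iterate
projection and negation. On finite trees, Treinen~\cite{Treinen00} gave a logic
equivalent to the automata of~\cite{BT92}, and showed that some restriction on
its formulas is necessary. Our hierarchy condition plays the same role. It also
resembles the conditions on information under which distributed synthesis and
strategy logic are decidable~\cite{PR90,BMMRV21}.

Several of our tools are borrowed. Counting trees up to the arity comes
from~\cite{BT92}. Comon-Lundh, Jacquemard and Perrin~\cite{CJP08} eliminate
negative constraints on finite trees by a dichotomy: either there are few
witnesses, which can be listed, or there are enough to pass any test.
Lemma~\ref{lem:colouring} is a dichotomy of this kind, combined with greedy list
colouring~\cite{ERT79}. The treatment of equalities by alternation
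follows~\cite{CLS16}, and signatures come from~\cite{SE89,EJ91,Wal02}. Our
contribution is the block certificate and the proof that a bounded number of
witnesses per block suffices.

\section{Preliminaries}

\subsection{Trees}
We fix an arity $k\ge 2$ and write $[n]=\{1,\dots,n\}$. A \emph{tree} over a
finite alphabet $\Sigma$ is a map $t:[k]^*\to\Sigma$. The root is $\eps$, the
subtree at $v$ is $t|_v$, and $a(t_1,\dots,t_k)$ is the tree with root label $a$
and direct subtrees $t_1,\dots,t_k$. A tree is \emph{regular} if it has finitely
many subtrees. Finite and infinite terms over a ranked alphabet are covered by
padding with a blank letter. A \emph{projection} is a map $\pi:\Gamma\to\Sigma$
between alphabets, applied to trees node by node.

\subsection{Tree Automata}
A \emph{parity tree automaton} (PTA) on $\Sigma$ is a tuple
$(Q,\qin,\Delta,\Omega)$, with $Q$ finite, $\qin\in Q$,
$\Delta\subseteq Q\times\Sigma\times Q^k$ and $\Omega:Q\to\{0,\dots,d\}$. A
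\emph{run} on $t$ is a map $r:[k]^*\to Q$ with
$(r(v),t(v),r(v1),\dots,r(vk))\in\Delta$ for all $v$. It is \emph{accepting} if,
on every branch, the greatest priority $\Omega(r(v))$ that occurs infinitely
often is even. A tree is \emph{accepted from} $q$ if it has an accepting run with
$r(\eps)=q$, and \emph{accepted} if this holds for $\qin$. We use the following
classical results.
\begin{enumerate}
\item[(F1)] PTA and MSO formulas effectively define the same languages, and
emptiness is decidable~\cite{Rabin69}.
\item[(F2)] Every non-empty PTA language contains a regular tree~\cite{Rabin72}.
\item[(F3)] Alternating parity tree automata can be effectively converted into
PTA~\cite{MS95}.
\item[(F4)] In a parity game with finitely many priorities, on any arena, each
player has one positional strategy which wins from all of her winning
positions~\cite{EJ91,Zielonka98}.
\end{enumerate}

\subsection{Signatures}
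A \emph{signature} $\alpha$ is a tuple of ordinals indexed by the odd numbers
$j\le d$. Signatures are well-ordered lexicographically, greater indices being
more significant. Let $\alpha^{\ge m}$ be the restriction of $\alpha$ to the
indices $j\ge m$. For $0\le m\le d$, we write $\alpha\rhd_m\beta$ if
$\beta^{\ge m}\le\alpha^{\ge m}$, the inequality being strict when $m$ is odd.
Since restriction is monotone, we have:
\begin{enumerate}
\item[(S1)] if $\alpha\rhd_m\beta$ and $\beta\rhd_{m'}\gamma$, then
$\alpha\rhd_{\max(m,m')}\gamma$;
\item[(S2)] if $\alpha\rhd_m\beta$ and $\gamma\le\beta$, then $\alpha\rhd_m\gamma$;
\item[(S3)] if $\alpha_n\rhd_{m_n}\alpha_{n+1}$ for all $n$, then $\limsup m_n$
is even.
\end{enumerate}
For (S3), an odd limit $m$ would make $\alpha_n^{\ge m}$ eventually
non-increasing and infinitely often decreasing.

\section{Parity Tree Automata with Sibling Constraints}\label{sec:automata}

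\subsection{Definition}
Let $\E$ be the set of equivalence relations on $[k]$, and let
$\ker(x_1,\dots,x_k)=\{(i,j)\mid x_i=x_j\}$. For a tree $t$ we put
\[
e_t(v)=\ker(t|_{v1},\dots,t|_{vk})\qquad\text{and}\qquad t^=(v)=(t(v),e_t(v)).
\]
Thus $t^=$ is a tree over $\Sigma\times\E$, and $(t|_v)^= = (t^=)|_v$.

\begin{defi}
A \emph{parity tree automaton with sibling constraints} (PTAS) on $\Sigma$ is a
PTA $\A$ on $\Sigma\times\E$. We let $L(\A,q)$ be the set of trees $t$ over
$\Sigma$ such that $t^=$ is accepted from $q$, and $L(\A)=L(\A,\qin)$.
\end{defi}

A transition guarded by a Boolean combination of tests between siblings is just
a set of such transitions. For $k=2$ we get the automata of~\cite{CLS16}.

\subsection{Expressiveness}
By (F1), the PTAS languages are effectively the sets $\{t\mid t^=\models\varphi\}$
with $\varphi$ in MSO. They are therefore closed under Boolean operations. The
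argument does not apply to projection, since $e_s$ and $e_{\pi(s)}$ differ in
general. The following example, for which we claim no novelty, shows the
obstacle to counting.

\begin{exa}
Let $k=2$ and consider the trees over $\{a,b\}$ in which all siblings carry
different subtrees and every branch has finitely many $b$'s. A PTAS for this
language needs only to record the letter read, with priority $0$ for $a$ and $1$
for $b$. If its constraints are ignored, then every state accepts infinitely
many trees, so no single disequality is a problem. Yet the language is empty.
Every node would have a $b$ strictly below it, and some branch would then have
infinitely many.
\end{exa}

\subsection{Symmetric Automata}
For $e\in\E$, let $i^e$ be the least element of the class of $i$. Given a tree
$t$, we move each node to a canonical copy by
\[
\rho_t(\eps)=\eps,\qquad \rho_t(vi)=\rho_t(v)\,i^{e_t(v)}.
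\]
Easy inductions give
\begin{equation}\label{eq:rho}
t|_{\rho_t(v)}=t|_v,\qquad \rho_t(\rho_t(v))=\rho_t(v),\qquad
\rho_t(vw)=\rho_t(v)\,\rho_{t|_v}(w).
\end{equation}
Let $D(t)$ be the image of $\rho_t$. It consists of the nodes reached by always
taking the least direction of a class. It is closed under prefixes and is
MSO-definable in $t^=$.

A PTAS is \emph{symmetric} if each of its transitions $(q,(a,e),q_1,\dots,q_k)$
satisfies $q_i=q_j$ for all $(i,j)\in e$.

\begin{lem}\label{lem:symmetric}
For every PTAS $\A$ one can construct a symmetric PTAS $\B$ with $L(\B)=L(\A)$.
\end{lem}
\begin{proof}
Let $t^\flat$ agree with $t^=$ on $D(t)$ and carry a new letter $\#$ elsewhere.
Consider the alternating automaton which, in state $q$ and on the letter
$(a,e)$, chooses a transition $(q,(a,e),q_1,\dots,q_k)$ of $\A$ and sends each
$q_i$ in the direction $i^e$. Its runs on $t^\flat$ are the runs of $\A$ on
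$t^=$, the node $v$ of the run reading the node $\rho_t(v)$ of $t^\flat$. By
(F3), some PTA $\mathcal N$ accepts $t^\flat$ iff $t\in L(\A)$.

We give $\B$ the states, initial state and priorities of $\mathcal N$. Take a
transition $(q,(a,e),p_1,\dots,p_k)$ of $\mathcal N$ such that the constant tree
$\#$ is accepted from $p_i$ whenever $i\ne i^e$. For each of them, $\B$ has the
transition $(q,(a,e),p_{1^e},\dots,p_{k^e})$. If $r$ is an accepting run of
$\mathcal N$ on $t^\flat$, then $r\circ\rho_t$ is an accepting run of $\B$ on
$t^=$. Conversely, the restriction to $D(t)$ of an accepting run of $\B$ on
$t^=$ extends to an accepting run of $\mathcal N$ on $t^\flat$.
\end{proof}

We also need the standard assignment of signatures to accepted trees. Its proof
is recalled in the Appendix.

\begin{lem}\label{lem:signature}
Let $\B$ be a PTAS. To every pair $(q,s)$ with $s\in L(\B,q)$ one can assign a
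signature $\mu(q,s)$ and a transition $\delta(q,s)=(q,s^=(\eps),q_1,\dots,q_k)$
such that, for all $i$,
\[
s|_i\in L(\B,q_i)\qquad\text{and}\qquad \mu(q,s)\rhd_{\Omega(q)}\mu(q_i,s|_i).
\]
\end{lem}

\section{Closure under Projection}\label{sec:projection}

\begin{thm}\label{th:projection}
Given a PTAS $\A$ on $\Gamma$ and a projection $\pi:\Gamma\to\Sigma$, one can
construct a PTAS on $\Sigma$ whose language is $\pi(L(\A))$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:symmetric} we may replace $\A$ with a symmetric $\B$. We
define certificates below. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, a
tree $t$ belongs to $\pi(L(\B))$ iff it has a certificate. By
Lemma~\ref{lem:mso}, this is an MSO property of $t^=$, and we conclude with (F1).
\end{proof}

\subsection{Definition of Certificates}
We fix a symmetric PTAS $\B=(Q,\qin,\Delta,\Omega)$ on $\Gamma$, with priorities
in $M=\{0,\dots,d\}$, and a projection $\pi:\Gamma\to\Sigma$. Let
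\[
\ell=|Q|(d+1),\qquad C=(k-1)\ell+k,\qquad N=C\,|Q|,\qquad \Sl=Q\times[N].
\]
The elements of $[N]$ are \emph{colours}, and those of $\Sl$ are \emph{slots}.
At a node of $t$, a slot $(q,c)$ will name a preimage of the subtree which is
accepted from $q$. Slots of different colours will name different trees.

Let $t$ be a tree over $\Sigma$. For $u\in D(t)$ and $x\in[k]^*$ we write
$u\cdot x=\rho_t(ux)$. This node of $D(t)$ extends $u$, and $t|_{u\cdot x}=t|_{ux}$.
Moreover $(u\cdot x)\cdot y=u\cdot(xy)$, and $u\cdot i=u\cdot j$ iff
$(i,j)\in e_t(u)$.

\paragraph{Blocks.}
A \emph{cut} is a set $B\subseteq D(t)$ which contains $\eps$ and meets every
infinite branch of $D(t)$ infinitely often. The \emph{frontier} $\Fr(v)$ of
$v\in B$ is the set of minimal nodes of $B$ strictly below $v$. The \emph{block}
$\Bl(v)$ is the set of nodes of $D(t)$ which extend $v$ and have no prefix in
$\Fr(v)$. It contains $v$. Both sets are finite by K\"onig's lemma.

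\paragraph{Pieces.}
For $v\in B$ and $u\in\Bl(v)\cup\Fr(v)$, we define a set $P_v(u)$ of finite
trees, called \emph{pieces}:
\[
P_v(u)=\begin{cases}
[N] & \text{if } u\in\Fr(v),\\
\{a(p_1,\dots,p_k)\mid a\in\Gamma,\ \pi(a)=t(u),\ p_i\in P_v(u\cdot i)\}
& \text{if } u\in\Bl(v).
\end{cases}
\]
All the pieces of $P_v(u)$ have the same positions. We say that position $x$
\emph{lies over} $u\cdot x$. The \emph{pattern} of a piece is obtained by
replacing the colours at its leaves with a blank. The \emph{guard} of
$a(p_1,\dots,p_k)\in P_v(u)$ is
\[
e_t(u)\cap\ker(p_1,\dots,p_k).
\]

Let $p\in P_v(v)$. For an inner position $y$, let $g_p(y)$ be the guard of
$p|_y\in P_v(v\cdot y)$. A \emph{run} on $p$ is a map $r$ from its positions to
$Q$ such that
\[
\bigl(r(y),(p(y),g_p(y)),r(y1),\dots,r(yk)\bigr)\in\Delta
\]
at every inner position $y$. The \emph{exit} of $r$ at a leaf $x$ is the pair
$(m,\sigma')$, where $m$ is the maximum of $\Omega(r(y))$ over the strict
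prefixes $y$ of $x$, and $\sigma'$ is the slot $(r(x),p(x))$.

\begin{defi}\label{def:certificate}
A \emph{certificate} for $t$ consists of a cut $B$, sets $S_v\subseteq\Sl$ for
$v\in B$, and relations $R_u\subseteq\Sl\times M\times S_u$ for
$u\in B\setminus\{\eps\}$, such that the following conditions hold.
\begin{enumerate}
\item[(C1)] $S_\eps$ contains a slot with state $\qin$.
\item[(C2)] For every $v\in B$ there are pieces $p_{v,\sigma}\in P_v(v)$, for
$\sigma\in S_v$, such that:
\begin{enumerate}
\item[i.] if $\sigma=(q,c)$, then $p_{v,\sigma}$ has a run $r$ with $r(\eps)=q$
whose exit $(m,\sigma')$ at each leaf $x$ satisfies
$(\sigma,m,\sigma')\in R_{v\cdot x}$;
\item[ii.] slots of different colours have pieces with different patterns.
\end{enumerate}
\item[(C3)] Let $v_0=\eps$, $\sigma_0\in S_\eps$, and, for all $n$,
$v_{n+1}\in\Fr(v_n)$ and $(\sigma_n,m_n,\sigma_{n+1})\in R_{v_{n+1}}$. Then
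$\limsup m_n$ is even.
\end{enumerate}
\end{defi}

Inside a piece, a disequality may be witnessed by colours alone. Condition
(C2.ii) turns it into a difference between letters one block further down, so it
cannot be postponed for ever.

\subsection{From Certificates to Trees}

\begin{lem}\label{lem:sound}
If $t$ has a certificate, then $t\in\pi(L(\B))$.
\end{lem}
\begin{proof}
Choose pieces and runs as in (C2). We may assume that each run $r$, on a piece
$p$, is the same below $yi$ and below $yj$ whenever $(i,j)\in g_p(y)$. Indeed,
put $\rho(\eps)=\eps$ and $\rho(yi)=\rho(y)\,i^{g_p(y)}$. The positions $x$ and
$\rho(x)$ carry the same subpiece and lie over the same node. As $\B$ is
symmetric, $r\circ\rho$ is a run. It has the required property, and its exit at
$x$ is the exit of $r$ at $\rho(x)$.

Let $s_{v,\sigma}$, for $v\in B$ and $\sigma\in S_v$, be the unique family of
infinite trees such that $s_{v,\sigma}$ is obtained from $p_{v,\sigma}$ by
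replacing each leaf $x$, of exit $(m,\sigma')$, with $s_{v\cdot x,\sigma'}$. This
is well defined because $\sigma'\in S_{v\cdot x}$ and the root of
$p_{v,\sigma}$ is an inner position. By construction $\pi(s_{v,\sigma})=t|_v$.
By (C2.ii),
\begin{equation}\label{eq:distinct}
s_{v,\sigma}\ne s_{v,\sigma'}\quad\text{whenever $\sigma,\sigma'\in S_v$ have
different colours.}
\end{equation}

Let $p=p_{v,\sigma}$ and $s=s_{v,\sigma}$. We claim that $e_s(y)=g_p(y)$ at every
inner position $y$ of $p$. Consider two directions $i,j$.
\begin{itemize}
\item If $(i,j)\in g_p(y)$, then $yi$ and $yj$ lie over the same node and carry
the same subpiece with the same run. Hence $s|_{yi}=s|_{yj}$.
\item If $(i,j)\notin e_t(v\cdot y)$, then $s|_{yi}$ and $s|_{yj}$ have different
projections.
\item Otherwise $p|_{yi}$ and $p|_{yj}$ are different pieces over the same node.
Either they differ at an inner position, or two leaves $yiw$ and $yjw$, which lie
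over the same node, have different colours. In both cases $s|_{yi}\ne s|_{yj}$,
using \eqref{eq:distinct} in the second one.
\end{itemize}

Take $\sigma\in S_\eps$ as in (C1). By the claim, the runs on the pieces combine
into a run of $\B$ on $(s_{\eps,\sigma})^=$ which starts in $\qin$. A branch
crosses infinitely many pieces, and its successive exits form a sequence as in
(C3). The greatest priority occurring infinitely often on it is $\limsup m_n$,
which is even.
\end{proof}

\subsection{From Trees to Certificates}
The converse relies on a lemma on list colourings. We call a finite graph
\emph{sparse} if each of its non-empty subgraphs has a vertex of degree less
than~$k$.

\begin{lem}\label{lem:colouring}
Let each vertex of a sparse graph have a well-ordered list of values, and assume
that at most $\ell$ different well-ordered lists occur. If the graph has a proper
colouring from these lists, then it has one in which each vertex takes one of the
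first $C=(k-1)\ell+k$ elements of its list.
\end{lem}
\begin{proof}
Start with $\Phi=\emptyset$. As long as some list has at least one and at most
$k-1$ elements outside $\Phi$, add these elements to $\Phi$. Each list is used at
most once, so in the end $|\Phi|\le(k-1)\ell$. Each list is then either included
in $\Phi$ or has at least $k$ elements outside $\Phi$.

A vertex whose list is included in $\Phi$ keeps its value from the given
colouring. Its list has fewer than $C$ elements. For any other vertex, restrict
the list to its first $k$ elements outside $\Phi$, which are among its first $C$
elements. By sparsity, these other vertices can be ordered so that each has fewer
than $k$ earlier neighbours, and we colour them greedily. The two groups do not
conflict, since one takes its values inside $\Phi$ and the other outside.
\end{proof}

\begin{lem}\label{lem:complete}
Every $t\in\pi(L(\B))$ has a certificate.
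\end{lem}
\begin{proof}
Let $\mu$ and $\delta$ be given by Lemma~\ref{lem:signature}.

\paragraph{The certificate.}
For $v\in D(t)$ and $q\in Q$, let
\[
W(v,q)=\{z\in L(\B,q)\mid \pi(z)=t|_v\}.
\]
Well-order this set so that $z\mapsto\mu(q,z)$ is non-decreasing. Let $Z(v,q)$
consist of its first $C$ elements, or of all of them if there are fewer. The set
$Z(v)=\bigcup_q Z(v,q)$ has at most $N$ elements. Fix an injection
$c_v:Z(v)\to[N]$, and an integer $h(v)\ge1$ such that any two distinct trees of
$Z(v)$ differ at a node of depth less than $h(v)$.

Let $B$ be the least set which contains $\eps$ and, with each $v$, all the nodes
$v\cdot x$ with $|x|=h(v)$. It is a cut, and these nodes form $\Fr(v)$. For
$v\in B$ and $u\in\Fr(v)$, put
\begin{align*}
S_v&=\{(q,c_v(z))\mid q\in Q,\ z\in Z(v,q)\},\\
R_u&=\bigl\{\bigl((q,c_v(z)),m,(q',c_u(z'))\bigr)\bigm|
z\in Z(v,q),\ z'\in Z(u,q'),\ \mu(q,z)\rhd_m\mu(q',z')\bigr\}.
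\end{align*}
Condition (C1) holds because $W(\eps,\qin)\ne\emptyset$. A slot of $S_v$
determines its tree $z$, hence a signature, and so (C3) follows from (S3).

It remains to prove (C2). Fix $v\in B$, $q\in Q$ and $z\in Z(v,q)$, and write
$h=h(v)$ and $\rho=\rho_z$. We construct a piece for $\sigma=(q,c_v(z))$ which
satisfies (C2.i) and agrees with $z$ at all depths less than $h$. Then (C2.ii)
follows from the choice of $h$.

Let $r$ be the run on $z^=$ with $r(\eps)=q$ which applies the transition
$\delta(r(y),z|_y)$ at each node $y$. For $|x|=h$, let $m_x$ be the maximum of
$\Omega(r(y))$ over the strict prefixes $y$ of $x$. Since $\pi(z)=t|_v$, we have
$e_z(y)\subseteq e_t(v\cdot y)$ for all $y$. From this and from the symmetry of
$\B$, an induction on $|y|$ gives
\begin{equation}\label{eq:copies}
v\cdot\rho(y)=v\cdot y,\qquad r(\rho(y))=r(y),\qquad\text{and hence}\qquad
m_{\rho(x)}=m_x .
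\end{equation}

\paragraph{The graph of disequalities.}
Let $G$ be the graph on the vertex set $\{x\in D(z)\mid |x|=h\}$ defined as
follows. Consider each triple $(y,i,j)$ with $|y|<h$ and $i<j$ such that
\begin{itemize}
\item $yi,yj\in D(z)$, so that $z|_{yi}\ne z|_{yj}$;
\item $(i,j)\in e_t(v\cdot y)$;
\item $z(yiw)=z(yjw)$ for all $w$ with $|yiw|<h$.
\end{itemize}
There is then some $w$ with $|yiw|=h$ and $z|_{yiw}\ne z|_{yjw}$. Choose one, and
join $\rho(yiw)$ and $\rho(yjw)$ by an edge. These two vertices lie below $yi$
and $yj$ respectively. By \eqref{eq:copies}, they lie over the same node of
$\Fr(v)$. By \eqref{eq:rho}, the map $x\mapsto z|_x$ is a proper colouring of $G$.

The graph $G$ is sparse. Let $U$ be a non-empty set of vertices. For each strict
prefix $y$ of an element of $U$, let $n_y\le k$ be the number of sons of $y$ that
are prefixes of elements of $U$. Then $\sum_y(n_y-1)=|U|-1$. At most
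$n_y(n_y-1)/2$ edges inside $U$ come from triples with first component $y$. So
$U$ spans at most $k(|U|-1)/2$ edges, and its average degree is less than $k$.

\paragraph{Replacing the subtrees at the frontier.}
Give the vertex $x$ the list
\[
\Lambda_x=\{z'\in W(v\cdot x,r(x))\mid \mu(q,z)\rhd_{m_x}\mu(r(x),z')\}.
\]
By (S2) it is an initial segment of $W(v\cdot x,r(x))$. By
Lemma~\ref{lem:signature} and (S1), it contains $z|_x$.

The crucial point is that all these lists refer to the single signature
$\mu(q,z)$. For the vertices lying over a given $u\in\Fr(v)$, the list depends
only on $r(x)$ and $m_x$, so at most $\ell$ lists occur. No edge joins vertices
over different nodes. We can thus apply Lemma~\ref{lem:colouring} for each $u$
separately, and we obtain a proper colouring $\gamma$ of $G$ with
\begin{equation}\label{eq:gamma}
\gamma(x)\in\Lambda_x\cap Z(v\cdot x,r(x))\quad\text{for every vertex } x .
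\end{equation}

\paragraph{The piece.}
Define $p\in P_v(v)$ by $p(y)=z(y)$ for $|y|<h$ and
$p(x)=c_{v\cdot x}(\gamma(\rho(x)))$ for $|x|=h$. By \eqref{eq:rho} and
\eqref{eq:copies}, we have $p|_y=p|_{\rho(y)}$ for all $|y|\le h$. We check that
$g_p(y)=e_z(y)$ for $|y|<h$.

If $(i,j)\in e_z(y)$, then $(i,j)\in e_t(v\cdot y)$ and $\rho(yi)=\rho(yj)$. So
$p|_{yi}=p|_{yj}$ and $(i,j)\in g_p(y)$.

Now let $(i,j)\in e_t(v\cdot y)\setminus e_z(y)$. We have to show that
$p|_{yi}\ne p|_{yj}$. Replacing $yi$ and $yj$ with their images under $\rho$, we
may assume that they belong to $D(z)$, and that $i<j$. If the two subpieces agree
at all inner positions, then $(y,i,j)$ contributed an edge between $\rho(yiw)$
and $\rho(yjw)$, for some $w$. The leaves $yiw$ and $yjw$ lie over the same node
$u$. As $\gamma$ is proper and $c_u$ is injective, their colours differ.

The restriction of $r$ is therefore a run on $p$. Its exit at a leaf $x$ is
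$(m_x,(r(x),p(x)))$. By \eqref{eq:copies}, and by \eqref{eq:gamma} applied to
$\rho(x)$, the triple $(\sigma,m_x,(r(x),p(x)))$ belongs to $R_{v\cdot x}$. This
proves (C2.i).
\end{proof}

\subsection{Recognizing Certificates}
The data $B$, $(S_v)$, $(R_u)$ amount to a labelling of the nodes of $t$ by a
finite alphabet. The pieces are not part of this labelling. Their existence is
checked by counting.

\begin{lem}\label{lem:mso}
One can construct an MSO formula which holds in $t^=$, extended with such a
labelling, iff the labelling is a certificate for $t$.
\end{lem}
\begin{proof}
The definition of a cut, the inclusions $R_u\subseteq\Sl\times M\times S_u$, and
(C1) are directly expressible. So is (C3), by quantifying over a branch and over
a labelling of its nodes in $B$ by slots and priorities. We show that (C2), at a
node $v$, is decided by a finite bottom-up automaton running on
$\Bl(v)\cup\Fr(v)$. This is enough, since the run of that automaton can be
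described in MSO.

\paragraph{Types.}
We give each piece $p\in P_v(u)$ a \emph{type} $\tau_u(p)\subseteq\Sl\times M\times Q$.
For $u\in\Fr(v)$, let
\[
\tau_u(c)=\{(\sigma,m,q)\mid(\sigma,m,(q,c))\in R_u\}.
\]
For $u\in\Bl(v)$ and $p=a(p_1,\dots,p_k)$ with guard $g$, let
$(\sigma,m,q)\in\tau_u(p)$ iff some transition $(q,(a,g),q_1,\dots,q_k)$
satisfies
\[
(\sigma,\max(m,\Omega(q)),q_i)\in\tau_{u\cdot i}(p_i)\quad\text{for all } i .
\]
Then $p\in P_v(v)$ satisfies (C2.i) for $\sigma=(q,c)$ iff
$(\sigma,0,q)\in\tau_v(p)$.

Let $\kappa=|\Sl|$, so that $\kappa\ge k$. To \emph{truncate} $n$ is to replace
it with $\min(n,\kappa)$. The \emph{profile} of a pattern at $u$ gives, for each
type, the truncated number of pieces of $P_v(u)$ with this pattern and this type.
The \emph{census} of $u$ gives, for each profile, the truncated number of
patterns at $u$ with this profile. There are finitely many possible types,
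profiles and censuses.

\paragraph{Counting tuples.}
Let $e\in\E$, and let $Y_1,\dots,Y_k$ be finite sets whose elements have labels
in some finite set. Assume that $Y_i$ and $Y_j$ are the same labelled set when
$(i,j)\in e$. Fix labels $\lambda_1,\dots,\lambda_k$ and an equivalence
$g\subseteq e$. We count the tuples $(y_1,\dots,y_k)\in Y_1\times\dots\times Y_k$
which have these labels and satisfy $e\cap\ker(y_1,\dots,y_k)=g$.

There is none if $\lambda_i\ne\lambda_j$ for some $(i,j)\in g$. Otherwise their
number is a product of factors $n(n-1)\cdots(n-l+1)$, one for each class $I$ of
$e$ and each label $\lambda$. Here $n$ is the number of elements labelled
$\lambda$ in $Y_i$, for $i\in I$, and $l\le k$ is the number of classes of $g$
inside $I$ labelled $\lambda$. If $n\ge\kappa$ and $l\ge1$, the factor is at
least $\kappa$. Truncation is also compatible with sums and products. Hence the
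truncated number of tuples is computable from the truncated numbers $n$.

\paragraph{The automaton.}
The census of $u\in\Fr(v)$ is computable from $R_u$. For $u\in\Bl(v)$, we apply
the above count twice.

First, let $f=a(f_1,\dots,f_k)$ be a pattern at $u$ and let
$e'=e_t(u)\cap\ker(f_1,\dots,f_k)$. Take $e=e'$, and for $Y_i$ the pieces of
$P_v(u\cdot i)$ with pattern $f_i$, labelled by their types. Equal pieces have
equal patterns, so the guard of $a(p_1,\dots,p_k)$ is
$e'\cap\ker(p_1,\dots,p_k)$. Its type is determined by $a$, this guard and the
types of the $p_i$. So the profile of $f$ is computable from $a$, $e'$ and the
profiles of the $f_i$.

Second, take $e=e_t(u)$, and for $Y_i$ the patterns at $u\cdot i$, labelled by
their profiles. Summing over the letters $a$ with $\pi(a)=t(u)$, we see that the
census of $u$ is computable from $t^=(u)$ and the censuses of the nodes
$u\cdot i$. These censuses are the states of the automaton.

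Finally, (C2) holds at $v$ iff one can assign to each $\sigma=(q,c)\in S_v$ a
pattern whose profile is non-zero on some type containing $(\sigma,0,q)$, with
different patterns for different colours. Such an assignment uses at most
$\kappa$ patterns. Its existence is thus decided by $S_v$ and the census of $v$.
\end{proof}

\section{Regular Trees and Decision Problems}\label{sec:applications}

\subsection{Regular Witnesses}

\begin{thm}\label{th:regular}
Let $\A$ be a PTAS and $\pi$ a projection. Every regular tree of $\pi(L(\A))$ is
the image of a regular tree of $L(\A)$. In particular, every non-empty PTAS
language contains a regular tree.
\end{thm}
\begin{proof}
We may assume that $\A$ is symmetric. If $t$ is regular, then so is $t^=$, and
$\{t^=\}$ is a PTA language. By Lemmas~\ref{lem:complete} and~\ref{lem:mso} and
by (F1), the trees made of $t^=$ and a certificate for $t$ form a non-empty PTA
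language. By (F2), it contains a regular tree $t'$.

Condition (C2) at $v$ depends only on $t'|_v$. In the proof of
Lemma~\ref{lem:sound}, we can therefore choose the pieces and their runs as a
function of $t'|_v$ and $\sigma$. Then $s_{v,\sigma}$ also depends only on this
pair, which takes finitely many values. Every subtree of $s_{\eps,\sigma}$ is
rooted at an inner position of one of the finitely many corresponding pieces, so
$s_{\eps,\sigma}$ is regular. For the last assertion, project onto a one-letter
alphabet.
\end{proof}

\subsection{Monadic Logic with Sibling Tests}
We consider MSO over $[k]^*$ with its $k$ successors. A value for a finite set
$V$ of set variables is a tree $t_V$ over $2^V$. We add the atoms
$\eq^{ij}_V(x)$, which mean that
\[
t_V|_{xi}=t_V|_{xj}.
\]
The set $V$ is the \emph{view} of the atom, and its variables count as occurring
in the atom. Universal quantifiers are abbreviations. Bound variables are assumed
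to be distinct from each other and from the free variables. A quantifier is
\emph{active} if its variable belongs to a view in its scope.

\begin{defi}
A formula is \emph{hierarchical} if, for each subformula $\exists Y\,\psi$, every
view in $\psi$ which contains $Y$ also contains all the free variables of
$\exists Y\,\psi$.
\end{defi}

For instance, if $\varphi$ and $\psi$ are ordinary MSO formulas, the sentence
\[
\forall X\,\Bigl(\varphi(X)\to\exists Y\,\bigl(\psi(X,Y)\wedge
\forall x\,\neg\,\eq^{12}_{\{X,Y\}}(x)\bigr)\Bigr)
\]
is hierarchical. For $k=2$, it says that every model of $\varphi$ can be extended
to a model of $\psi$ in which all siblings are told apart.

\begin{thm}\label{th:logic}
Every hierarchical formula is effectively equivalent to a formula without active
quantifiers. The truth of hierarchical sentences is decidable.
\end{thm}
\begin{proof}
Let $\exists Y\,\psi$ be a subformula whose quantifier is active and such that
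$\psi$ has no active quantifier. Let $U$ be the set of its free variables. The
views in $\psi$ are subsets of $U\cup\{Y\}$. Those which contain $Y$, and there
is at least one, are equal to $U\cup\{Y\}$. In particular $U$ consists of set
variables. Let $V_1,\dots,V_n\subseteq U$ be the other views in $\psi$.

Put $\Sigma=2^U\times\E^n$ and $\Gamma=\Sigma\times\{0,1\}$, and let $\pi$ erase
the last component. Given a value for $U$, let $t$ be the tree over $\Sigma$ with
\[
t(v)=\bigl(t_U(v),e_{t_{V_1}}(v),\dots,e_{t_{V_n}}(v)\bigr).
\]
Given also a value for $Y$, let $s$ be $t$ extended with the characteristic
function of $Y$. The subtree $t|_v$ is determined by $t_U|_v$. Hence
$e_t=e_{t_U}$ and $e_s=e_{t_{U\cup\{Y\}}}$. All the atoms of $\psi$ can thus be
read off $s^=$, and there is a PTAS $\A$ on $\Gamma$, independent of these
values, such that $\psi$ holds iff $s\in L(\A)$. So $\exists Y\,\psi$ holds iff
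$t\in\pi(L(\A))$. By Theorem~\ref{th:projection}, this is an MSO property of
$t^=$. It is expressed by a formula $\psi'$ without active quantifiers, whose
free variables are in $U$ and whose views are among $V_1,\dots,V_n,U$.

Replace $\exists Y\,\psi$ with $\psi'$. This creates no free variable, and $U$ is
the only new view. Let $\exists Y'\chi$ be an enclosing subformula with
$Y'\in U$. The old view $U\cup\{Y\}$ contained $Y'$, hence all the free variables
of $\exists Y'\chi$. As $Y$ is not one of them, $U$ contains them all. The new
formula is therefore hierarchical and has fewer active quantifiers. We conclude
by induction.

In a sentence without active quantifiers, all views are empty and all the new
atoms are true. Its truth is decidable by (F1).
\end{proof}

\begin{cor}\label{cor:characterization}
A set of trees over $2^U$ is a PTAS language iff it is defined by a hierarchical
formula with free variables in $U$, all of whose views contain $U$. Both
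translations are effective.
\end{cor}
\begin{proof}
An MSO formula about $t_U^=$ is a formula of this kind. Conversely, each new view
in the above elimination is an old view minus a bound variable, so it still
contains $U$. In the end all views are equal to $U$.
\end{proof}

\begin{cor}
Satisfiability is decidable for the formulas without active quantifiers whose
views form a chain under inclusion.
\end{cor}
\begin{proof}
Let $V_1\subset\dots\subset V_n$ be the views. Quantify existentially the
variables of $V_1$ (outermost), then those of $V_2\setminus V_1$, and so on, and
finally the other free variables. The resulting sentence is hierarchical.
\end{proof}

For example, let one variable describe the domain of a possibly infinite term,
and let further variables describe its labels. An automaton may then test, at the
same time, whether two siblings have the same shape and whether they are equal.
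Its emptiness problem remains decidable.

\subsection{Infinitely Many Preimages}
The finiteness of a PTAS language is decidable~\cite{CLS16}. The next result is a
version with a tree parameter. Without constraints, it is due to B\'ar\'any,
Kaiser and Rabinovich~\cite{BKR10}.

\begin{cor}
Given a PTAS $\A$ and a projection $\pi$, one can construct a PTAS for the set of
trees which have infinitely many preimages in $L(\A)$.
\end{cor}
\begin{proof}
A set of trees is infinite iff, for every $n$, it contains two distinct trees
which agree at all depths less than $n$. To compare two preimages of $t$, we make
them siblings: fix a letter $a_0$ and let $\hat t=a_0(t,\dots,t)$.

Encode the two alphabets by tuples of set variables $T$ (for $\hat t$) and $S$.
Let $S'$ be a copy of $S$, and $P$ a further set variable. Put
$V_1=T\cup\{P\}$, $V_2=V_1\cup S'$ and $V_3=V_2\cup S$, and consider
\[
\forall P\,\Bigl(\mathit{Inv}\to\exists S'\,\exists S\,\bigl(S'=S\cap P\ \wedge\
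\mathit{Pre}\ \wedge\ \eq^{12}_{V_2}(\eps)\ \wedge\ \neg\,\eq^{12}_{V_3}(\eps)\bigr)\Bigr).
\]
The intersection is taken componentwise. The formula $\mathit{Inv}$ says that $P$
is finite and that $\eq^{ij}_T(x)$ implies $\eq^{ij}_{V_1}(x)$ for all $x,i,j$.
The formula $\mathit{Pre}$ says that the subtrees of $S$ at the nodes $1$ and $2$
project onto those of $T$ and belong to $L(\A)$. We write the tests of $\A$ in
$\mathit{Pre}$ with the view $V_3$. This is correct because, under the other
conditions, two siblings inside these subtrees are equal for $S$ iff they are
equal for $V_3$.

Each set $\{v\mid |v|<n\}$ satisfies $\mathit{Inv}$, and every finite set is
included in one of these. So the formula holds for $\hat t$ iff $t$ has
infinitely many preimages in $L(\A)$. It is hierarchical and its views contain
$T$, so Corollary~\ref{cor:characterization} yields a PTAS for it. All the direct
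subtrees of $\hat t^{\,=}$ are equal to $t^=$. Considering the transitions of this
PTAS at the root, we obtain the desired set as a finite union of finite
intersections of PTAS languages.
\end{proof}

\section{Conclusion}
Parity tree automata with sibling constraints are closed under projection as
well as under Boolean operations. They thus share with Rabin's automata a basis
of regular trees and a decidable logic with arbitrary quantifier alternation. The
proof uses the parity condition only through signatures, and it uses the
constraints through the sparsity of one graph and a finite counting argument.

Some questions remain. We have made no attempt to bound the size or the number of
priorities of the automaton for the projection. We have not treated the existence
of uncountably many preimages, which is expressible in the absence of
constraints~\cite{BKR10}. It would also be interesting to replace the equality of
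siblings with their isomorphism as unordered trees.

\appendix
\section*{Appendix: Accepted trees have signatures}

We prove Lemma~\ref{lem:signature}. Consider the parity game whose positions are
the pairs $(q,s)$ of a state and a tree, with priority $\Omega(q)$. The first
player chooses a transition $(q,s^=(\eps),q_1,\dots,q_k)$, and loses if there is
none. Her opponent chooses a direction $i$, and the play continues from
$(q_i,s|_i)$. Since $(s|_i)^= = (s^=)|_i$, the first player wins from $(q,s)$ iff
$s\in L(\B,q)$. By (F4), she has a positional strategy $\delta$ which wins from
all these positions.

For winning positions $\xi$ and $\eta$, write $\xi\to\eta$ if $\eta$ can follow
$\xi$ when she plays $\delta$. On every infinite path of this graph, the greatest
priority occurring infinitely often is even. For odd $j\le d$, write
$\xi\Rightarrow_j\eta$ if there is a path $\xi=\xi_0\to\dots\to\xi_n=\eta$, with
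$n\ge1$, such that the greatest priority among $\xi_0,\dots,\xi_{n-1}$ is exactly
$j$. There is no infinite $\Rightarrow_j$-chain, so we can define the ordinals
\[
\mu_j(\xi)=\sup\{\mu_j(\eta)+1\mid\xi\Rightarrow_j\eta\}.
\]
Let $\mu(\xi)$ be the tuple of the $\mu_j(\xi)$.

Suppose that $\xi\to\eta$ and that $\xi$ has priority $m$. For odd $j\ge m$,
$\eta\Rightarrow_j\eta'$ implies $\xi\Rightarrow_j\eta'$, and hence
$\mu_j(\eta)\le\mu_j(\xi)$. If $m$ is odd, then $\xi\Rightarrow_m\eta$, and hence
$\mu_m(\eta)<\mu_m(\xi)$. Therefore $\mu(\xi)\rhd_m\mu(\eta)$. \qed

\end{document}
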